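\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\newcommand{\conv}{\operatorname{conv}}

\title{The exact density of geometric quasi-planar graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Extremal graph theory}
\keywords{geometric graphs, quasi-planar graphs, edge density, discharging}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is quasi-planar if no three of its edges cross pairwise. How many edges a straight-line quasi-planar drawing on $n$ vertices can have is one of the classical Tur\'an-type questions of geometric graph theory. Ackerman and Tardos proved the upper bound $6.5n-20$ in 2007. Their bound also holds for simple drawings with curved edges, where it is attained, but the straight-line maximum remained undetermined.

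We determine it for every $n$: it is $\binom n2$ for $n\le 9$ and $\lfloor 6.5n\rfloor-22$ for $n\ge 9$. On the way, we show that the maximum is $\lfloor 6.5n-2.5h\rfloor-10$ if exactly $h\ge 6$ of the vertices lie on the convex hull. For $h=n$ this is the bound $4n-10$ of Capoyleas and Pach. We also construct straight-line drawings with $(3.5k-4)n-O(k^2)$ edges of which no $k$ cross pairwise, and we obtain a computer-free proof that any ten points in general position span three pairwise crossing segments.

\subparagraph{Generative AI Declaration}
This article, including its proofs, was written by a language model.
\end{abstract}

\section{Introduction}
A \emph{geometric graph} has points of the plane as its vertices and straight-line segments as its edges. If no two edges cross, Euler's formula limits their number to $3n-6$, and more precisely to $3n-3-h$ when $h$ of the $n$ vertices lie on the convex hull. A natural relaxation permits crossings but forbids $k$ pairwise crossing edges. Such drawings are called \emph{$k$-quasi-planar}, or just \emph{quasi-planar} for $k=3$. Finding their maximum number of edges, the \emph{edge density}, is a central problem of geometric graph theory; see~\cite[Chapter~9]{BMP}.

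For vertices in convex position, Capoyleas and Pach~\cite{CP} solved the problem for all $k$; the answer for $k=3$ and $n\ge4$ is $4n-10$. For arbitrary point sets, Agarwal, Aronov, Pach, Pollack and Sharir~\cite{AAPPS} gave the first linear bound for $k=3$, and Ackerman~\cite{A4} the first one for $k=4$. The best bound for geometric quasi-planar graphs so far is $6.5n-20$, due to Ackerman and Tardos~\cite{AT}. They proved it for all \emph{simple} drawings, in which edges are curves that pairwise share at most one point, and showed that it is tight for these up to an additive constant. Kaufmann et al.~\cite{DF} later found infinitely many simple drawings that attain it. Both constructions are given with curved edges. The densest infinite family of straight-line examples that we know from the literature consists of unions of two crossing-free geometric graphs and has $6n-19$ edges~\cite{DGM}.

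There is reason to expect that straight edges change the answer. They do so for drawings with at most one crossing per edge, where the maximum drops from $4n-8$ to $4n-9$~\cite{Didimo}. Moreover, $K_{10}$ has a simple quasi-planar drawing~\cite{Brandenburg}, whereas Aichholzer and Krasser~\cite{AK} showed, by a computer enumeration of order types, that it has no geometric one.

\textbf{Our contribution.}
We settle the geometric problem for $k=3$. In Section~\ref{sec:hull} we prove that a geometric quasi-planar graph with $h$ hull vertices has at most $6.5n-2.5h-10$ edges, and that the integer part of this bound is attained whenever $6\le h\le n$. In Section~\ref{sec:general} we show that the overall maximum is exactly $\lfloor 6.5n\rfloor-22$ for every $n\ge9$. Section~\ref{sec:further} contains a lower bound for larger $k$ and a proof of the result of Aichholzer and Krasser that needs no computer.

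Our upper bounds refine the discharging argument of Ackerman and Tardos~\cite{AT}. The initial charges, the transfer along wedges and the charge $\frac75$ collected by a vertex are theirs. We distribute the charge corner by corner, which removes any need for connectivity and lets us evaluate the uncrossed edges that straightness forces near the convex hull. Our lower bounds replace each vertex of a triangulation by two nearby points. Replacing points by small clusters is a familiar device in the study of crossing families~\cite{AKSVV}. Our observation is that three pairwise crossing edges can then only arise along a $3$-cycle of the triangulation, and that all such triples can be avoided by choosing the directions of the pairs.

\section{Preliminaries}\label{sec:prelim}
All graphs are simple. In a geometric graph, no vertex lies in the interior of an edge. Two edges \emph{cross} if they have a common interior point; in that case they have four distinct endpoints. A sufficiently small perturbation of the vertices does not change which pairs of edges cross. We therefore assume \emph{general position}, i.e., that no three vertices are collinear, except in intermediate stages of our constructions.

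Let $G=(V,E)$ be a geometric quasi-planar graph with $n$ vertices and $m$ edges. The $h$ vertices of the polygon $\conv(V)$ are the \emph{hull vertices}, and the other vertices are \emph{inner}. We call $G$ \emph{maximal} if no segment between two of its vertices can be added without creating three pairwise crossing edges. A maximal graph contains every such segment that crosses no edge. In particular, the sides of $\conv(V)$ are uncrossed edges. A hull vertex $a$ \emph{exposes} an inner vertex $w$ if $w$ is a vertex of $\conv(V\setminus\{a\})$.

\begin{proposition}\label{prop:expose}
Let $G$ be maximal and let $b,a,c$ be consecutive hull vertices. If $a$ exposes $w$, then $aw$ is an uncrossed edge. If the triangle $abc$ contains an inner vertex, then $a$ exposes some vertex.
\end{proposition}
\begin{proof}
If $a$ exposes $w$, some line through $w$ misses $a$ and has $V\setminus\{a,w\}$ strictly on one side. As $w$ is inner, $a$ lies on the other side. So no edge crosses $aw$, and $aw\in E$ by maximality. For the second claim, all vertices strictly on $a$'s side of the line $bc$ lie in the triangle $abc$. Among those other than $a$, one that is farthest from this line is exposed by $a$.
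\end{proof}

Every crossing point lies on exactly two edges. Turning the crossing points into nodes yields a plane graph, the \emph{planarization}, whose faces we call the faces of $G$. The \emph{sides} and \emph{corners} of a face $f$ are the edges and nodes of its boundary walks, counted with multiplicity. A corner is a \emph{vertex corner} or a \emph{crossing corner}, according to its node. We write $|f|$ for the number of sides and $v(f)$ for the number of vertex corners. An \emph{$i$-triangle} is a face with $|f|=3$ and $v(f)=i$, and \emph{$i$-quadrilaterals} are defined in the same way. There are no $0$-triangles.

If $G$ has minimum degree at least two, a boundary walk has length at least three, and at least six if it repeats a node. Hence every bounded face with $|f|\le5$ is then a simple polygon.

\section{Geometric quasi-planar graphs with h hull vertices}\label{sec:hull}
We begin with a bound in terms of $h$. Its proof also provides the inequality on which the main result rests.

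\begin{theorem}\label{thm:hull}
A geometric quasi-planar graph with $n\ge4$ vertices, $h$ of which are hull vertices, has at most $6.5n-2.5h-10$ edges.
\end{theorem}
\begin{proof}
We use induction on $n$. For $n=4$ the bound is at least $6$. Let $n\ge5$ and assume that $G$ is maximal. If an inner vertex has degree at most two, we delete it and apply induction. If a hull vertex has degree two, then by \cref{prop:expose} the triangle that it forms with its neighbors contains no inner vertex. Deleting it thus lowers both $n$ and $h$ by one, and the bound by four, so induction applies again.

From now on, we use only that $G$ is maximal and has minimum degree at least three.

\medskip
\textbf{Charging:}
Each face $f$ gets the charge $|f|+v(f)-4$. If $G$ has $c$ crossings, the planarization has $n+c$ nodes and $m+2c$ edges. Whether or not it is connected, it has at least $2-n+m+c$ faces. Since $\sum_f|f|=2m+4c$ and $\sum_f v(f)=2m$, the total charge is at most
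\[(2m+4c)+2m-4(2-n+m+c)=4n-8.\]

\textbf{Discharging:}
We need two definitions.

\smallskip\noindent\textbf{Wedges.}
Let $t$ be a $1$-triangle and let $e,e'$ be the edges at its vertex corner. Leave $t$ through the side opposite to that corner. As long as the face entered is a $0$-quadrilateral, leave it through the opposite side. Each side passed joins a crossing on $e$ to a crossing on $e'$, farther from their common endpoint than before. So the walk stops in a face that is not a $0$-quadrilateral, the \emph{end of the wedge} of $t$. This face is bounded, as the outer face has no crossing corner. It is not a triangle, as $e$ and $e'$ do not meet twice. Since the walk can be retraced, at most one wedge ends in a face through any given side.

\smallskip\noindent\textbf{Values of corners.}
The \emph{type} of a vertex corner is the number of crossed edges among the two edges of $G$ that form it. Equivalently, it is the number of crossing corners next to it on the boundary walk. The \emph{value} of a vertex corner of a bounded face $f$ is given by the following table.
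\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & \text{type }0 & \text{type }1 & \text{type }2\\ \hline
|f|=3 & 7/15 & 3/10 & 0\\
|f|=4 & 4/5 & 7/10 & 2/5\text{ or }4/5\\
|f|=5 & 1 & 11/10 & 6/5\\
|f|\ge6 & 1 & 11/10 & 7/5
\end{array}
\]
A corner of type $2$ in a quadrilateral has value $\frac25$ if the opposite corner is a crossing corner, and $\frac45$ otherwise. For a vertex $x$, let $s(x)$ be the sum of the values of its corners in bounded faces.

\smallskip
The charge is moved in three steps.
\begin{itemize}
\item Step 1: For each $1$-triangle $t$, the end of its wedge sends $\frac15$ to $t$.
\item Step 2: Each face $f$ gives up $\frac15v(f)$. This amounts to $\frac25m$ in total and is assigned to the edges.
\item Step 3: Each bounded face pays the value of each of its vertex corners to the vertex at that corner. Thus a vertex $x$ receives $s(x)$.
\end{itemize}
The outer face has $|f|=v(f)=h$, so it ends with charge $\frac95h-4$.

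\begin{lemma}\label{lem:faces}
Every bounded face ends with nonnegative charge.
\end{lemma}
\begin{proof}
The $1$-triangles and $0$-quadrilaterals end with charge zero. Let $f$ be another bounded face. Let $z$ be the number of its sides between two crossing corners, and $r$ the number of its sides between a crossing corner and a vertex corner. Then $r$ is the sum of the types of the vertex corners of $f$. Counting sides at the crossing corners gives $|f|-v(f)=z+\frac r2$. In Step~1, $f$ loses at most $\frac z5$, so after Step~2 it holds at least
\[R=|f|+v(f)-4-\frac{z+v(f)}5=\frac45\,(|f|-5)+v(f)+\frac r{10}.\]
For $|f|\le4$ the possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|ccccc}
|f| & 3&3&4&4&4&4&4\\
(v(f),r) & (2,2)&(3,0)&(1,2)&(2,2)&(2,4)&(3,2)&(4,0)\\ \hline
R & 3/5&7/5&2/5&7/5&8/5&12/5&16/5\\
\text{paid in Step 3} & 3/5&7/5&2/5&7/5&8/5&11/5&16/5
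\end{array}
\]
For $|f|=5$, the face pays $v(f)+\frac r{10}=R$. For $|f|\ge6$, it pays $v(f)+\frac r{10}$ and another $\frac15$ for each corner of type $2$. There are at most $\frac{|f|}2$ such corners, and $\frac{|f|}{10}\le\frac45(|f|-5)$.
\end{proof}

The uncrossed edges at a vertex, if there are any, divide its corners in bounded faces into \emph{sectors}. A sector is \emph{short} if it consists of a single corner, which then has type $0$. Otherwise it is \emph{long}, and its first and last corners have type $1$. The \emph{base value} of a corner is the entry of the first row of the table for its type, and the rest of its value is its \emph{bonus}. Bonuses are nonnegative. The base values add up to $\frac7{15}$ in a short sector and to $\frac35$ in a long one.

\begin{lemma}\label{lem:inner}
Every inner vertex $x$ satisfies $s(x)\ge\frac75$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_d$ be the neighbors of $x$ in the planarization in counterclockwise order, and let $f_i$ be the face at the corner between $xp_i$ and $xp_{i+1}$. Let $u$ be the number of uncrossed edges at $x$, i.e., the number of $p_i$ that are vertices of $G$.

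Suppose for the moment that $|f_i|\le5$ for all $i$. Then each $f_i$ is a simple polygon, and deleting $x$ from its boundary leaves a path from $p_i$ to $p_{i+1}$ with $|f_i|-3$ internal nodes. These paths form a closed walk $W$. The signed area of $W$ is the sum of the areas of the $f_i$, which is positive. So $W$ changes direction at least three times. If $p_i$ is a crossing, then $W$ passes straight through it along the crossing edge. Therefore
\begin{equation}\label{eq:turns}
u+\sum_{i=1}^d(|f_i|-3)\ge3\qquad\text{if }|f_i|\le5\text{ for all }i.
\end{equation}

\begin{itemize}
\item \emph{Case 1: $u\ge3$.} There are at least three sectors, so $s(x)\ge3\cdot\frac7{15}=\frac75$.

\item \emph{Case 2: $u=2$.} As $d\ge3$, one of the two sectors is long, so the base values sum to at least $\frac{16}{15}$. By~\eqref{eq:turns}, some $f_i$ is not a triangle. Its corner has a bonus of at least $\frac13$, and $\frac{16}{15}+\frac13=\frac75$.

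\item \emph{Case 3: $u=1$.} The base values sum to $\frac35$, and no corner has type $0$. If some $|f_i|\ge5$, its corner has a bonus of at least $\frac45$. Otherwise~\eqref{eq:turns} yields two quadrilaterals, each with a bonus of at least $\frac25$.

\item \emph{Case 4: $u=0$.} All corners have type $2$. If some $|f_i|\ge6$, we are done, so assume that~\eqref{eq:turns} applies. If some $|f_i|=5$, then a second face is not a triangle, and $s(x)\ge\frac65+\frac25$. Otherwise there are at least three quadrilaterals. Then $s(x)\ge\frac85$, unless there are exactly three and each has a crossing corner opposite to $x$. In that situation all nodes of $W$ are crossings and $W$ is a triangle. Each of its three sides lies on a single edge of $G$, and these edges cross pairwise, a contradiction.\qedhere
\end{itemize}
\end{proof}

Let $S$ be the sum of $s(a)$ over all hull vertices $a$. By \cref{lem:faces,lem:inner},
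\[4n-8\ \ge\ \tfrac25m+\bigl(\tfrac95h-4\bigr)+\tfrac75(n-h)+S.\]
Hence every maximal graph of minimum degree at least three satisfies
\begin{equation}\label{eq:main}
m\le 6.5n-10-h-2.5\,S.
\end{equation}
A hull vertex has at least two corners in bounded faces. So it has a long sector or two short ones, and $s(a)\ge\frac35$. Thus $S\ge\frac35h$, and \cref{thm:hull} follows from~\eqref{eq:main}.
\end{proof}

Our lower bounds use the following \emph{doubling} of a crossing-free geometric graph $T$. For each vertex $X$ of $T$, choose a vector $u_X\ne0$. The line $\ell_X$ through $X$ with direction $u_X$ is the \emph{axis} of $X$. We require that adjacent vertices have different axes. For a small $\varepsilon>0$, replace $X$ by its two \emph{twins} $X^\pm=X\pm\varepsilon u_X$ and join them by an edge. Replace each edge $XY$ of $T$ by a \emph{bundle} of four edges that join the twins of $X$ to the twins of $Y$.

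For small $\varepsilon$, no twin of a neighbor of $X$ lies on $\ell_X$. So no edge passes through a vertex, and the result is a geometric graph. If $T$ has $N$ vertices and $3N-6$ edges, its doubling has $n=2N$ vertices and
\begin{equation}\label{eq:count}
4(3N-6)+N=6.5n-24
\end{equation}
edges. We say that a line \emph{separates} two points if they lie strictly on opposite sides of it. A $3$-cycle of $T$ is \emph{split} if the axis of one of its vertices separates the other two.

\begin{lemma}\label{lem:doubling}
For sufficiently small $\varepsilon$, the following holds.
\begin{enumerate}
\item The edges $X^+X^-$ are uncrossed, and bundles of disjoint edges of $T$ do not cross.
\item If $\ell_X$ separates $p$ and $q$, then a segment from a twin of $X$ to $p$ does not cross a segment from a twin of $X$ to $q$.
\item Three pairwise crossing edges lie in the three bundles of a $3$-cycle of $T$ that is not split.
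\end{enumerate}
\end{lemma}
\begin{proof}
Disjoint edges of $T$ have positive distance, and only edges incident to a twin of $X$ come close to $X$. This gives~(1). In~(2), the interiors of the two segments lie on opposite sides of $\ell_X$.

For~(3), the three edges have six distinct endpoints, so no vertex of $T$ is used by all of them. By~(1), they lie in bundles whose edges in $T$ pairwise share a vertex. Hence these edges of $T$ are distinct and form a $3$-cycle. By~(2), it is not split.
\end{proof}

To \emph{stack} a vertex means to place it in a bounded triangular face and join it to the three corners of that face.

\begin{theorem}\label{thm:hull-lower}
For all $6\le h\le n$, there is a geometric quasi-planar graph with $n$ vertices, $h$ hull vertices and $\lfloor 6.5n-2.5h\rfloor-10$ edges.
\end{theorem}
\begin{proof}
First let $h=6$ and $n=2N$. Start with the triangle $A=(4,12)$, $B=(0,0)$, $C=(12,0)$. If $N\ge4$, stack $D=(6,4)$ and then $N-4$ further vertices inside the triangle $BCD$, keeping all $x$-coordinates distinct. Let $u_A=(1,0)$, and let $u_X=(0,1)$ for all other vertices. The hull vertices of the doubling are $A^\pm$, $B^\pm$ and $C^\pm$.

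A $3$-cycle is split by its vertex with the middle $x$-coordinate, unless that vertex is $A$. This leaves only the cycles $ABY$ with $Y\in\{C,D\}$. Consider three pairwise crossing edges along such a cycle, and let $e$ be the one in the bundle $AB$. The edges of this bundle at $A^-$ lie to the left of the line $x=4$, and the edges of the bundle $AY$ at $A^+$ lie to its right. So $e$ is incident to $A^+$. In the same way, the line $y=x$ has the edges of $AB$ at $B^+$ on one side and the edges of $BY$ at $B^-$ on the other. So $e=A^+B^-$. Deleting this edge leaves a quasi-planar graph, which has $6.5n-25$ edges by~\eqref{eq:count}.

For $h=6$ and odd $n$, take the graph for $n+1$ and delete a twin of the vertex that was stacked last. It has degree $7$, so $6.5n-25.5$ edges remain. In both cases we finally perturb the points into general position.

It remains to show that we can increase both $n$ and $h$ by one while gaining four edges. Let $G$ attain the bound. By \cref{thm:hull} it is maximal, so it contains all sides of its hull. Let $b,a,c$ be consecutive hull vertices with $\deg(a)\ge3$; the vertex $a=A^-$ will do in every step. Let $aq$ be the edge next to $ac$ at $a$ inside the hull. Add a vertex $a'$ outside the hull, so close to $a$ and with the direction of $aa'$ so close to that of $ac$ that $b,a,a',c$ are consecutive hull vertices. Join $a'$ to $a$, $b$, $c$ and $q$.

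The edges $a'a$ and $a'c$ are uncrossed, and $a'b$ crosses only edges at $a$. The edge $a'q$ crosses only $ac$ and edges that cross $aq$. The latter do not cross each other, as $G$ is quasi-planar, and they do not cross $ac$. So no new edge crosses two edges that cross each other, and the new graph is quasi-planar.
\end{proof}

\section{General geometric quasi-planar graphs}\label{sec:general}
For $h\le4$, the estimate $s(a)\ge\frac35$ cannot be tight at all hull vertices, because some of them expose inner vertices. This leads to our main result.

\begin{theorem}\label{thm:main}
A geometric quasi-planar graph with $n\ge9$ vertices has at most $6.5n-22$ edges.
\end{theorem}
\begin{proof}
We use induction on $n$. For $n=9$ we have $\binom92=36\le36.5$. Let $n\ge10$ and let $G$ be maximal. A vertex of degree at most six can be deleted, so assume that all degrees are at least seven. In particular, \eqref{eq:main} holds.

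A hull vertex $a$ has at least six corners in bounded faces, and hence a long sector or at least six short ones. Consequently,
\begin{equation}\label{eq:sectors}
s(a)\ge\tfrac{16}{15}\ \text{ if $a$ has at least two sectors,}\qquad
s(a)\ge\tfrac{23}{15}\ \text{ if $a$ has at least three.}
\end{equation}
By \cref{prop:expose}, a hull vertex that exposes a vertex has at least two sectors.

\begin{itemize}
\item \emph{Case 1: $h\ge5$.} \cref{thm:hull} gives $m\le6.5n-22.5$.

\item \emph{Case 2: $h=4$.} Each diagonal of the hull cuts it into two triangles, and one of them contains an inner vertex. So each diagonal provides a hull vertex that exposes a vertex, and these two hull vertices are different. Thus $S\ge2\cdot\frac{16}{15}+2\cdot\frac35=\frac{10}3$, and~\eqref{eq:main} gives $m\le6.5n-14-\frac{25}3<6.5n-22$.

\item \emph{Case 3: $h=3$.} By~\eqref{eq:main}, it suffices to show $S\ge\frac{18}5$. Each of the hull vertices $a,b,c$ exposes a vertex and therefore receives at least $\frac{16}{15}$. If each receives at least $\frac65$, we are done. So let $s(a)<\frac65$.

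By~\eqref{eq:sectors}, $a$ has exactly two sectors, so it exposes exactly one vertex $w$. Hence $V\setminus\{a\}$ lies in the triangle $bcw$. One of the two sectors has value less than $\frac35$, so it consists of a single corner of a $3$-triangle. By symmetry, let this face be $abw$. Then $bw$ is an uncrossed edge.

If $b$ exposed no vertex other than $w$, then $V\setminus\{b\}$ would lie in the triangle $acw$. The triangles $acw$ and $bcw$ have only the segment $cw$ in common, which would force $n=4$. So $b$ has a second uncrossed edge to an inner vertex, and thus at least three sectors. By~\eqref{eq:sectors},
\[S\ge\tfrac{16}{15}+\tfrac{23}{15}+\tfrac{16}{15}=\tfrac{55}{15}>\tfrac{18}5.\qedhere\]
\end{itemize}
\end{proof}

By~\eqref{eq:count}, a doubled triangulation falls two edges short of this bound. To gain them, we aim one axis at a neighbor. The four edges of the corresponding bundle then do not cross each other, and further edges can be drawn across it.

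\begin{theorem}\label{thm:main-lower}
For every $n\ge9$, there is a geometric quasi-planar graph with $n$ vertices and $\lfloor6.5n\rfloor-22$ edges.
\end{theorem}
\begin{proof}
First let $n=2N$ with $N\ge5$. We use the following points and axes.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|l}
X & u_X & \ell_X & \ell_X\text{ separates}\\ \hline
A=(0,12) & (1,-12) & 12x+y=12 & B\text{ from }C,D,E\\
B=(0,0) & (1,1) & y=x & D^+\text{ from }D^-\\
C=(12,0) & (-4,1) & x+4y=12 & A,D\text{ from }B,E\\
D=(4,4) & (1,0) & y=4 & A\text{ from }B,C,E\\
E=(2,1) & (0,1) & x=2 & A,B\text{ from }C,D
\end{array}
\]
Build $T$ by stacking $D$ into the triangle $ABC$, then $E$ into $BCD$, and then $N-5$ further vertices inside the triangle $BCE$. The further vertices get vertical axes, and their $x$-coordinates differ from each other and from that of $E$.

Every $3$-cycle of $T$ is split. Indeed, $ABC$ and $ABD$ are split by $\ell_A$, the cycle $ACD$ by $\ell_D$, the cycles $BCD$ and $CDE$ by $\ell_C$, and $BDE$ by $\ell_E$. Every other $3$-cycle lies in the closed triangle $BCE$. Its vertex with the middle $x$-coordinate is neither $B$ nor $C$, so it has a vertical axis, which splits the cycle. By \cref{lem:doubling}, the doubling of $T$ is quasi-planar.

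We add the two edges $A^+E^+$ and $A^-E^+$. Let $e$ be one of them. It suffices to show that no two edges crossing $e$ cross each other. Apart from its endpoints, the segment $AE$ meets $T$ only in the point $(\frac{24}{13},\frac{24}{13})$ of $BD$. For small $\varepsilon$, the edge $e$ therefore can only cross edges of the bundle $BD$ and of the bundles at $A$ and $E$. It passes through no vertex, as $E^+\notin\ell_A$ and $A^\pm\notin\ell_E$.

By \cref{lem:doubling}(2), applied to $\ell_A$ and $\ell_E$, the edge $e$ crosses none of the bundles $AB$, $EC$ and $ED$. An edge of another bundle at $E$ either shares $E^+$ with $e$ or lies in the half-plane $y<1$, while $e$ lies in $y>1$. So $e$ crosses only edges of the bundles $AC$, $AD$ and $BD$. We check all pairs of them.
\begin{itemize}
\item The edges of $AC$ and $AD$ that cross $e$ are all incident to the twin of $A$ that is not on $e$.
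\item The bundles $AC$ and $BD$ do not cross, by \cref{lem:doubling}(1).
\item The bundles $AD$ and $BD$ do not cross, since $\ell_D$ separates $A$ and $B$.
\item Two edges of $BD$ either share a twin of $D$, or they end in $D^+$ and $D^-$, which $\ell_B$ separates. They do not cross in either case.
\end{itemize}
Hence the graph is quasi-planar, and by~\eqref{eq:count} it has $6.5n-22$ edges.

For odd $n\ge9$, take the graph for $n+1$ and delete a vertex of degree $7$. This is $E^-$ if $n=9$, and a twin of the vertex stacked last otherwise. There remain $6.5n-22.5$ edges.
\end{proof}

For $n=9$ the construction has $36$ edges, so it is a drawing of $K_9$. Together with its subgraphs, this covers all smaller $n$.

\begin{corollary}\label{cor:exact}
The maximum number of edges of a geometric graph on $n$ vertices without three pairwise crossing edges is $\binom n2$ for $n\le9$ and $\lfloor6.5n\rfloor-22$ for $n\ge9$.
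\end{corollary}

\section{Further applications of our technique}\label{sec:further}

\subsection{Geometric k-quasi-planar graphs}
A union of $k-1$ crossing-free graphs is $k$-quasi-planar and has fewer than $3(k-1)n$ edges. Larger clusters give denser graphs.

\begin{theorem}\label{thm:k}
Let $k\ge3$ and let $n\ge3(k-1)$ be a multiple of $k-1$. There is a geometric $k$-quasi-planar graph with $n$ vertices and $(3.5k-4)n-6(k-1)^2$ edges.
\end{theorem}
\begin{proof}
Let $t=k-1$ and $N=n/t$. Take a crossing-free geometric graph $T$ with $N$ vertices of distinct $x$-coordinates and $3N-6$ edges. Replace each vertex by a cluster of $t$ points on a short vertical segment, and each edge by the bundle of all $t^2$ segments between its two clusters. A bundle that leaves a cluster to the left does not cross one that leaves it to the right. Perturb the points into general position and add all edges inside the clusters. The number of edges is $t^2(3N-6)+N\binom t2$, as claimed.

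Each edge uses one or two clusters, and crossing edges use a common cluster. So in a family of pairwise crossing edges, either all edges use the same cluster, or three of them lie in the three bundles of a $3$-cycle of $T$. In the first case there are at most $t$ edges, since their endpoints are distinct. The second case is impossible, because the two bundles at the vertex of the cycle with the middle $x$-coordinate do not cross.
\end{proof}

\subsection{A short proof for ten points}
The first assertion below was established by Aichholzer and Krasser~\cite{AK} by computer. Both assertions follow from \cref{thm:main}, since $6.5\cdot10-22=\binom{10}2-2$.

\begin{corollary}
Any ten points in general position span three pairwise crossing segments. This remains true if any one segment is excluded.
\end{corollary}

\section{Conclusions and Open Problems}
We have determined the edge density of geometric quasi-planar graphs for every number of vertices, and also for every prescribed number $h\ge6$ of hull vertices. Some questions remain.
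\begin{itemize}
\item What is the exact maximum for $h=4$ and $h=5$?
\item For $k\ge4$ we have only a lower bound. Is the coefficient $3.5k-4$ in \cref{thm:k} optimal? In particular, does every geometric graph without four pairwise crossing edges have at most $10n$ edges?
\item Does every extremal graph of \cref{cor:exact} differ from a doubled triangulation in only a bounded number of vertices and edges?
\end{itemize}

\end{document}
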